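# Exact roughness exponents of nonlocal fractional Kardar-Parisi-Zhang dynamics of grain boundaries

Claude

*Autonomous unpublished manuscript*

A migrating grain boundary (GB) has been modeled by a fractional Kardar-Parisi-Zhang (fKPZ) equation with $1/r$ elasticity and an avalanche noise spectrum $|q|^{-4/3}$. Scaling arguments assign this model the Hurst exponent $H=7/9$. We determine its roughness rigorously, at any strength of the nonlinearity, by proving matching upper and lower bounds that are uniform in time and system size. The value $7/9$ holds only below an explicit length $\ell_\times$. Above it, the exponent is $H=2/3$, and the interface approaches the Gaussian solution of the linear equation with an unrenormalized amplitude. If the elasticity is screened, $7/9$ holds on arbitrarily large scales. The proofs cover every interface dimension $d$ and every spectrum $|q|^{-\epsilon}$ with $d<\epsilon<d+1$. In this range they also establish the Medina-Hwa-Kardar-Zhang exponents for the ordinary KPZ equation.

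## 1. Introduction

GBs move by the glide of disconnections, whose stress fields couple distant parts of the boundary [1]. Zhao [2] coarse-grained this motion into a KPZ equation [3] in which elasticity acts as a half-Laplacian and avalanches act as spatially correlated noise. Tilt symmetry and power counting then gave $H=(1+\epsilon)/3=7/9$, close to the plateau $H\cong0.8$ in the molecular dynamics (MD) simulations of that work. The same argument, however, gives the dynamic exponent $z=11/9$, whereas the half-Laplacian relaxes long wavelengths faster, with $z=1$.

The existing theory of this competition is not rigorous. The nonlinear exponents come from the renormalization group analysis of Medina, Hwa, Kardar and Zhang (MHKZ) [4], and are exact provided that a finite fixed point exists [5]. The fractional equation was introduced by Mann and Woyczynski [6] and treated by Katzav [7] with a self-consistent expansion. At the GB parameters, both the linear and the MHKZ solutions meet the validity conditions tabulated in Ref. [7]. Katzav proposed that the faster relaxation mechanism prevails.

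The closest rigorous results concern local elasticity. Lacoin [8] proved superdiffusivity bounds for polymers in correlated environments. Dembin, Elboim and Peled [9] obtained exact exponents for lattice ground states in fractional Brownian disorder; for lines, these are the zero-temperature counterparts of the MHKZ exponents. Gerolla, Hairer and Li [10] proved convergence of the ordinary KPZ equation to the linear equation with the same noise, at weak coupling in $d\ge3$ and for correlations that decay in space. None of these results applies to the fKPZ equation, which the Cole-Hopf transformation does not map to a polymer.

In this work, we prove Katzav's proposal for the half-Laplacian with $d<\epsilon<d+1$, at every coupling. We also locate the crossover length and prove the scaling on both sides of it. The idea of closing tilt symmetry against a Gaussian fluctuation bound comes from Refs. [9, 11], and our final iteration over scales is of the type used in homogenization [12]. The new ingredient is an estimate for characteristics that perform Lévy flights, which replaces the polymer picture.

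## 2. Scale dependence of the Hurst exponent

### 2.1. Model

On a $d$-dimensional periodic box of side $L$, we consider

$$\partial_t h=\mathcal Lh+\frac\lambda2|\nabla h|^2+\eta,\qquad \mathcal L=-\mu(-\Delta)^{1/2}+\nu\Delta,\qquad h(x,0)=0,\tag{1}$$

with $\mu\ge0$ and $\lambda,\nu>0$. For $d=1$, this is Eq. (43) of Ref. [2] with the capillary term retained; $\nu$ may be arbitrarily small. The noise is centered and Gaussian, with

$$\langle\eta(x,t)\eta(x',t')\rangle=\delta(t-t')\,L^{-d}\sum_q S_\eta(q)e^{iq\cdot(x-x')}.\tag{2}$$

The even spectrum $S_\eta$ vanishes outside $0<|q|\le2\pi/a$, where $a$ is an atomic cutoff. Within this range,

$$\kappa D|q|^{-\epsilon}\le S_\eta(q)\le D|q|^{-\epsilon},\qquad \alpha\equiv\epsilon-d\in(0,1),\quad 0<\kappa\le1.\tag{3}$$

This includes the thermal-plus-avalanche spectrum $D_{th}+D_{dis}|q|^{-\epsilon}$ of Ref. [2]. We define

$$H_{el}=\frac{1+\alpha}2,\qquad H_{nl}=\frac{2+\alpha}3,\qquad z=2-H_{nl}=\frac{4-\alpha}3,\tag{4}$$

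$$\ell_\times=\Big(\frac{\lambda^2D}{\mu^3}\Big)^{\frac1{1-\alpha}},\qquad \ell_\nu=\Big(\frac{\nu^3}{\lambda^2D}\Big)^{\frac1{2+\alpha}},\qquad t_r=\min\Big\{\frac{r^z}{(\lambda^2D)^{1/3}},\ \frac r\mu\Big\}.\tag{5}$$

If $\mu=0$, then $\ell_\times=\infty$. If $\mu>0$, we take $D$ large enough that $\nu\le\mu\ell_\times$, which is equivalent to $\ell_\nu\le\ell_\times$. This excludes no parameter values, because **Eq.**(3) remains true when $D$ is increased at fixed $\kappa D$.

We write $\delta_yh(x)=h(x+y)-h(x)$ and $\|F\|_p=\langle|F|^p\rangle^{1/p}$. The height-difference correlation is $\mathcal C(y,t)=\|\delta_yh(x,t)\|_2^2$. Throughout, $c$ and $C$ denote positive constants that depend only on $d$, $\alpha$ and $p$.

### 2.2. Main results

**Theorem 1 (roughness).** *Let $p\ge2$, $t\ge0$ and $r=|y|$, with $\max(a,\ell_\nu)\le r\le cL$. Then*

$$c\kappa D\,r^\alpha\min(t,t_r)\ \le\ \mathcal C(y,t)\ \le\ \|\delta_yh(x,t)\|_p^2\ \le\ CD\,r^\alpha\min(t,t_r).\tag{6}$$

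The saturated interface therefore has Hurst and dynamic exponents $(H_{nl},z)$ for $r\le\ell_\times$, and $(H_{el},1)$ for $r\ge\ell_\times$. All moments $p\ge2$ scale alike. The case $\mu=0$ is the MHKZ prediction.

**Theorem 2 (Gaussian limit at every coupling).** *Let $\mu>0$, and let $h_{el}$ solve **Eq.**(1) with $\lambda=0$ and the same noise. For $p\ge2$, $t\ge0$ and $r=|y|\ge\ell_\times$,*

$$\|\delta_y(h-h_{el})(x,t)\|_p\le C\sqrt{D/\mu}\;r^{H_{el}}\Big(\frac{\ell_\times}r\Big)^{\vartheta},\qquad\vartheta=\frac{\alpha(1-\alpha)}8.\tag{7}$$

The elastic term can be written as $\mathrm{p.v.}\!\int\delta_\zeta h\,\Pi(d\zeta)$, with $\Pi(d\zeta)=c_d\,\mu|\zeta|^{-d-1}d\zeta$. We represent screening by a kernel that decays faster.

**Theorem 3 (screened elasticity).** *Replace $\Pi$ by any symmetric positive measure with $m_\Pi=\int|\zeta|^z\,\Pi(d\zeta)<\infty$, and take $D$ large enough that $m_\Pi^3\le\lambda^2D$. Then Theorem 1 holds with $t_r=r^z/(\lambda^2D)^{1/3}$.*

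Since $z>1$, this applies to the elastic kernel with an exponential cutoff at any finite screening length.

## 3. Methodology

We control the height increments and the displacement of the characteristics together. In **§3.1** and **§3.2**, the increments are bounded in terms of the displacement. In **§3.3**, the converse bound is proved and the pair is closed. The elastic and screened regimes are treated in **§3.4** and **§3.5**.

By rescaling, we set $\lambda=D=1$. We work up to an arbitrary finite time $T$, on which no constant depends. It suffices to treat large $p$. The regularity of $h$ is established in **Appendix A**.

### 3.1. Response along Lévy characteristics

Write $\eta=\sum_je_j(x)\dot\beta_j(t)$, where the $\beta_j$ are independent Brownian motions with filtration $\mathcal F_t$. Each pair $\pm q$ contributes two functions $e_j$, equal to $(2S_\eta/L^d)^{1/2}$ times $\cos q\cdot x$ and $\sin q\cdot x$. Comparing the sum over modes with an integral gives

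$$\sum_j|\delta_ye_j(x)|^2=\frac2{L^d}\sum_qS_\eta(q)(1-\cos q\cdot y)\le C|y|^\alpha.\tag{8}$$

Let $Y$ be the Lévy process with generator $\mathcal L$, independent of $\eta$. It is the sum of a Brownian motion $\sqrt{2\nu}B$ and a Cauchy process with jump intensity $\Pi$. We denote the average over $Y$ at fixed noise by $\mathbf E$, and set $P_s\phi(x)=\mathbf E\phi(x+Y_s)$. The backward characteristic from $(x,t)$ is defined by

$$X_s=x+Y_s+A_s,\qquad A_s=\int_0^s\nabla h(X_u,t-u)\,du,\qquad0\le s\le t.\tag{9}$$

The two unknown functions are

$$\omega(r)=\sup_{t\le T,\ |y|\le r}\|\delta_yh(x,t)\|_p,\qquad \mathcal A(s)=\sup_{t\le T,\ u\le\min(s,t)}\big\|\mathbf E|A_u|\big\|_{p/2}.\tag{10}$$

By translation invariance, neither depends on $x$.

**Lemma 1.** *Let $s\le t\le T$ and $t_0=t-s$. Define $f$ by*

$$h(x,t)=g(x)+V(x)+f(x),\qquad g=\langle h(\cdot,t)\,|\,\mathcal F_{t_0}\rangle,\qquad V=\sum_j\int_{t_0}^tP_{t-\tau}e_j\,d\beta_j(\tau).\tag{11}$$

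*Then $g$ is constant if $s=t$, and in all cases*

$$\|\delta_yg\|_p\le\omega(|y|),\qquad\|\delta_yV\|_p^2\le Cs|y|^\alpha,\qquad\|f\|_p^2\le Cs\,\mathcal A(s)^\alpha.\tag{12}$$

*Proof.* The statements about $g$ follow from translation invariance and Jensen's inequality. The field $V$ is Gaussian and $P_s$ is an average of translations, so **Eq.**(8) gives the second bound.

The linearization of **Eq.**(1) has generator $\mathcal L+\nabla h\cdot\nabla$. Hence the response of $h(x,t)$ to $d\beta_j(\tau)$, its Malliavin derivative, is $\mathbf Ee_j(X_{t-\tau})$. The Clark-Ocone formula [13] represents a centered functional as the Itô integral of its conditionally averaged derivative, so that

$$h(x,t)-g(x)=\sum_j\int_{t_0}^t\big\langle\mathbf Ee_j(X_{t-\tau})\,\big|\,\mathcal F_\tau\big\rangle\,d\beta_j(\tau).\tag{13}$$

Subtracting $V$ replaces $e_j(X)$ by $e_j(x+Y+A)-e_j(x+Y)$. By Jensen's inequality and **Eq.**(8), the quadratic variation of the resulting integral is at most

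$$C\int_{t_0}^t\big\langle(\mathbf E|A_{t-\tau}|)^\alpha\,\big|\,\mathcal F_\tau\big\rangle\,d\tau.$$

The Burkholder and Minkowski inequalities give the third bound. ∎

### 3.2. Consequences of tilt symmetry

For $y\in\mathbb R^d$, we tilt the interface at time $t_0$ by the slope $m=y/s$. The periodic part $k_y$ of the tilted solution obeys

$$\partial_\tau k_y=\mathcal Lk_y+\tfrac12|m+\nabla k_y|^2+\eta,\qquad k_y(\cdot,t_0)=h(\cdot,t_0).\tag{14}$$

Substitution shows that

$$k_y(x,\tau)=\tfrac12|m|^2(\tau-t_0)+\tilde h\big(x+m(\tau-t_0),\tau\big).\tag{15}$$

Here $\tilde h$ agrees with $h$ up to $t_0$, and afterwards solves **Eq.**(1) with the noise $\eta(x-m(\tau-t_0),\tau)$. This shift rotates each cosine-sine pair of Brownian increments by a deterministic angle. Therefore $\tilde h$ and $h$ have the same law given $\mathcal F_{t_0}$.

**Lemma 2.** *For all $r,s>0$ and $K\ge1$,*

$$\omega(r)\le\frac2K\,\omega(Kr)+\frac{Kr^2}s+Cs^{1/2}\big(r+\mathcal A(s)\big)^{\alpha/2}.\tag{16}$$

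*Moreover, $\psi=k_y-h$ satisfies $\|\delta_\zeta\psi(x,\tau)\|_p\le2\omega(|\zeta|)$ for $t_0\le\tau\le t$, and*

$$\|\psi(x,t)\|_p\le\frac{|y|^2}{2s}+\omega(|y|)+Cs^{1/2}\big(|y|+\mathcal A(s)\big)^{\alpha/2}.\tag{17}$$

*Proof.* A convex combination of solutions of **Eq.**(14) with different slopes is a supersolution for the combined slope. By the maximum principle, $k_y(x,t)$ is convex in $y$. So is its conditional mean, which equals $|y|^2/2s+g(x+y)$ by **Eq.**(15). Comparing the points $0$, $y$ and $Ky$ gives the Oleinik-type inequality

$$\delta_yg(x)\le\frac1K\,\delta_{Ky}g(x)+\frac{K|y|^2}{2s}.$$

The same inequality applies to $-\delta_yg(x)=\delta_{-y}g(x+y)$. For $|y|\le r$, it follows that $\|\delta_yg\|_p\le2\omega(Kr)/K+Kr^2/s$. Adding the bounds on $V$ and $f$ proves **Eq.**(16) for times $t\ge s$. For $t<s$, we apply Lemma 1 with $t_0=0$, where $\delta_yg=0$.

The increment bound on $\psi$ follows from **Eq.**(15). Applying Lemma 1 to both $h$ and $\tilde h$, which share the same $g$, yields

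$$\psi(x,t)=\frac{|y|^2}{2s}+\delta_yg(x)+\big[\tilde V(x+y)-V(x)\big]+\tilde f(x+y)-f(x).$$

The bracket equals $\sum_j\int_{t_0}^tP_{t-\tau}\,\delta_{m(t-\tau)}e_j(x)\,d\beta_j$. By **Eq.**(8), it is Gaussian with variance at most $Cs|y|^\alpha$. This proves **Eq.**(17). ∎

### 3.3. Self-consistent bounds

#### *3.3.1. Displacement of the characteristics*

Set $H_-=\min(2/3,H_{el})$ and $H_+=2(1+\alpha)/(3+\alpha)$. The interval $[H_-,H_+]$ lies inside $(1/2,1)$ and contains both $2/3$ and $H_{el}$. We call a positive function $w$ *admissible* if

$$K^{H_-}w(r)\le w(Kr)\le K^{H_+}w(r)\qquad(r>0,\ K\ge1).\tag{18}$$

Take $p$ so large that $\theta=2d/p$ satisfies $H_--\theta>1/2$ and $H_++3\theta<1$. In particular, $\theta<1/9$. Define $\varphi(v)=\max(v^{H_--\theta},v^{H_++2\theta})$.

A characteristic is correlated with the profile that it samples, so we need increment bounds that hold at all points simultaneously. **Appendix B** proves the following statement. Let $\phi$ be a continuous random field with $\|\delta_\zeta\phi(x)\|_p\le w(|\zeta|)$, where $w$ is admissible. For each $R>0$ there is a random variable $Z$ such that

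$$|\delta_\zeta\phi(x)|\le Z\,(1+|x|/R)^\theta\,\varphi(|\zeta|/R)\quad\text{for all }x,\zeta,\qquad\|Z\|_p\le Cw(R).\tag{19}$$

The length associated with a time $s$ is

$$b=b(s)=\max\{\mu s,\ \sqrt{\nu s},\ s^{1/z}\}.\tag{20}$$

In **§3.3**, we use only two quantitative properties of $Y$,

$$\sup_{u\le s}\mathbf E|Y_u/b|^{1/2}\le C,\qquad s\int_{|\zeta|\le b}\varphi(|\zeta|/b)^2\,\Pi(d\zeta)+s\int_{|\zeta|>b}\varphi(|\zeta|/b)\,\Pi(d\zeta)\le C.\tag{21}$$

The first holds by scaling, since Cauchy variables have moments of all orders below one. The left side of the second equals

$$C\,\frac{\mu s}b\Big[\int_0^1v^{2(H_--\theta)-2}\,dv+\int_1^\infty v^{H_++2\theta-2}\,dv\Big].$$

Both integrals converge. The small jumps are harmless because the roughness exponent exceeds $1/2$, and the large jumps because it is less than $1$.

**Lemma 3.** *Suppose that $\omega\le w$ with $w$ admissible. Let $0<s\le t\le T$ and $U=1+\mathcal A(s)/b$. For any $\ell\in[\sqrt{\nu s},b]$,*

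$$\big\|\mathbf E|A_s|\big\|_{p/2}\le C\ell+C\,\frac s\ell\Big[w(b)\,U^\theta+(sb^\alpha)^{1/2}\,U^{\alpha/2}\Big].\tag{22}$$

*Proof. Step 1: An exact identity.* Take $x=0$, and let $y$ be $\pm\ell$ times a coordinate vector. The noise cancels in $\psi=k_y-h$, leaving

$$\partial_\tau\psi=\mathcal L\psi+\nabla h\cdot(m+\nabla\psi)+\tfrac12|m+\nabla\psi|^2,\qquad\psi(\cdot,t_0)=0.$$

Itô's formula [14], applied to $\psi(X_u,t-u)$ on $0\le u\le s$ at fixed noise, gives

$$m\cdot A_s=\psi(0,t)+J+Q-\sqrt{2\nu}\,m\cdot B_s.\tag{23}$$

Here $J$ is the compensated sum of the jumps of $\psi(X_u,t-u)$, and

$$Q=\sqrt{2\nu}\int_0^sv_u\cdot dB_u-\frac12\int_0^s|v_u|^2\,du,\qquad v_u=m+\nabla\psi(X_u,t-u).$$

*Step 2: The Brownian terms.* The variable $e^{Q/2\nu}$ is a stochastic exponential, so its mean is at most one. Hence $\mathbf EQ_+\le2\nu$. We take positive parts in **Eq.**(23), divide by $|m|=\ell/s$, and sum over the $2d$ choices of $y$. Since $\nu s\le\ell^2$,

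$$\mathbf E|A_s|\le C\ell+\frac s\ell\sum_y\big(|\psi(0,t)|+\mathbf E|J|\big).$$

*Step 3: The jump term.* Apply **Eq.**(19) to $\psi(\cdot,t-u)$ with $R=b$. This gives variables $Z_u$ with $\|Z_u\|_p\le Cw(b)$, which do not depend on $Y$. Put $U_u=1+\mathbf E|A_u|/b$. By **Eq.**(21) and Jensen's inequality, $\mathbf E(1+|X_u|/b)^{2\theta}\le CU_u^{2\theta}$.

We use the Itô isometry for jumps shorter than $b$, and the triangle inequality for the others. With $\delta_\zeta\psi$ evaluated at $(X_u,t-u)$, **Eq.**(21) gives

$$\begin{aligned}\mathbf E|J|&\le\Big(\int_0^s\!\!\int_{|\zeta|\le b}\mathbf E|\delta_\zeta\psi|^2\,\Pi(d\zeta)\,du\Big)^{1/2}+2\int_0^s\!\!\int_{|\zeta|>b}\mathbf E|\delta_\zeta\psi|\,\Pi(d\zeta)\,du\\&\le C\Big(\frac1s\int_0^sZ_u^2\,U_u^{2\theta}\,du\Big)^{1/2}.\end{aligned}$$

Since $\theta p=2d\le p/2$, the Minkowski and Hölder inequalities yield

$$\big\|\mathbf E|J|\big\|_{p/2}\le C\sup_{u\le s}\|Z_u\|_p\,\|U_u\|_{2d}^\theta\le Cw(b)\,U^\theta.$$

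Combining this with Step 2 and **Eq.**(17) proves **Eq.**(22). ∎

#### *3.3.2. Closure*

Define $\sigma(s)=(sb^\alpha)^{1/2}$ and $\varrho(s)=(s\sigma)^{1/2}$, and define $w_1$ by $w_1(\varrho(s))=\sigma(s)$. These are increasing piecewise power laws. The logarithmic slope $\gamma$ of $\sigma$ lies in $[1/2,H_{el}]$. That of $w_1$ is $2\gamma/(1+\gamma)\in[2/3,H_+]$, so $w_1$ is admissible. Also $\varrho\le b$, because $\varrho^4=s^3b^\alpha$ and $s^3\le b^{4-\alpha}$.

**Lemma 4.** *For every $p$, and all $r,s>0$,*

$$\omega(r)\le Cw_1(r),\qquad\mathcal A(s)\le Cb(s).\tag{24}$$

*Proof.* Let $N=\sup_r\omega/w_1$ and $M=\sup_s\mathcal A/b$. Both are finite by **Appendix A**. At $r=\varrho(s)$ we have $r^2/s=\sigma=w_1(r)$, so **Eq.**(16) gives

$$N\le2K^{H_+-1}N+K+C(1+M)^{\alpha/2}.$$

Choosing $K$ with $2K^{H_+-1}\le1/2$ yields $N\le C(1+M)^{\alpha/2}$.

Next, apply Lemma 3 with $w=Nw_1$ and $\ell=b$. Admissibility gives $\sigma\le w_1(b)\le\sigma b/\varrho$, and hence $sw_1(b)/b\le\varrho\le b$. Since $b$ is increasing, we obtain

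$$M\le C\big[1+N(1+M)^\theta+(1+M)^{\alpha/2}\big]\le C(1+M)^{\theta+\alpha/2}.\tag{25}$$

The last exponent is less than one. Thus $M\le C$, and then $N\le C$. ∎

#### *3.3.3. The lower bound and the nonlinear window*

For $r\ge\ell_\nu$, the definitions give $b(t_r)=r$. Let $\chi(q,s)=\langle\mathbf Ee^{iq\cdot(Y_s+A_s)}\rangle$. We apply the Itô isometry to the increment of **Eq.**(13) with $t_0=0$, and bound the mean square of each integrand below by its squared mean. This gives

$$\mathcal C(y,t)\ge\frac2{L^d}\sum_qS_\eta(q)(1-\cos q\cdot y)\int_0^t|\chi(q,s)|^2\,ds.\tag{26}$$

Since $|1-e^{i\xi}|\le2|\xi|^{1/2}$, **Eqs.**(21) and (24) imply $|1-\chi|\le C(|q|b(s))^{1/2}$. Therefore $|\chi|\ge1/2$ when $|q|\le2/r$ and $s\le ct_r$.

For $a\le r\le cL$, at least $c(L/r)^d$ modes satisfy $|q|\le2/r$ and $q\cdot y\ge1$. Each has $S_\eta\ge c\kappa r^{d+\alpha}$ and $1-\cos q\cdot y\ge1-\cos1$. Keeping only these modes proves the lower bound in Theorem 1.

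For the upper bound at $t\le t_r$, we use Lemma 1 with $s=t$ and $\mathcal A(t)\le Cr$. This gives $\|\delta_yh\|_p^2\le Ctr^\alpha$.

For $\ell_\nu\le r\le\ell_\times$, the choice $s=t_r=r^z$ gives $b=\varrho=r$. Lemma 4 then yields $\omega(r)^2\le Cr^\alpha t_r$. To finish Theorem 1, it remains to prove the saturated upper bound for $r\ge\ell_\times$.

### 3.4. The elastic regime

We use the remaining freedom of scale to set $\mu=1$. Then $\ell_\times=1$, $\nu\le1$, and $b(s)=s$ for $s\ge1$.

For $H\in[H_{el},H_+]$, let $\mathrm P(H)$ denote the statement that, for every $p$, $\omega(r)\le Cr^H$ for all $r\ge1$. Lemma 4 gives $\mathrm P(H_+)$, and also $\omega(r)\le Cr^{2/3}$ for $r\le1$. We now assume $\mathrm P(H)$ and lower the exponent.

*Step 1: The drift is slower than the flight.* The function equal to $Cr^{2/3}$ for $r\le1$ and to $Cr^H$ for $r\ge1$ is admissible. Lemma 3 with $\ell=s^{(1+H)/2}$ and $U\le C$ gives, for every $p$,

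$$\mathcal A(s)\le Cs^{(1+H)/2}\qquad(s\ge1).\tag{27}$$

*Step 2: Comparison with the linear evolution.* Let $1\le s\le t$. Let $h^\flat$ be the solution restarted from zero at $t_0=t-s$, with characteristic $X^\flat=x+Y+A^\flat$. It has the law of $h$ shifted in time, so all preceding bounds apply to it. The difference $F=h-h^\flat$ satisfies

$$\partial_\tau F-\mathcal LF=\nabla h^\flat\cdot\nabla F+\tfrac12|\nabla F|^2=\nabla h\cdot\nabla F-\tfrac12|\nabla F|^2.$$

Itô's formula along each of the two characteristics gives

$$\mathbf Eh(x+Y_s+A_s^\flat,t_0)\ \le\ F(x,t)\ \le\ \mathbf Eh(x+Y_s+A_s,t_0).\tag{28}$$

Apply **Eq.**(19) to $h(x+\cdot,t_0)$ with $R=s$ and moment $2p$, using the corresponding $\theta$. The right side of **Eq.**(28) then differs from $P_sh(\cdot,t_0)(x)$ by at most

$$Z\,\mathbf E\big[(1+|Y_s|/s)^\theta\varphi(|A_s|/s)\big]\le CZ\sum_{n\in\{H_--\theta,\ H_++2\theta\}}\big(\mathbf E|A_s|/s\big)^n.$$

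Here we used Hölder's inequality. It requires a moment of $Y_s$ of order $\theta/(1-n)<1$, and no independence between $A_s$ and $Y_s$.

Both exponents $n$ exceed $1/2$, and $\|Z\|_{2p}\le Cs^H$. By **Eq.**(27), the $L^p$ norm of this difference is at most $Cs^{H-(1-H)/4}$. The same argument applies to the left side of **Eq.**(28). Finally, Lemma 1 applied to $h^\flat$ gives

$$\begin{gathered}h(\cdot,t)=P_sh(\cdot,t_0)+V+\text{const}+\mathcal E,\\ \|\mathcal E(x)\|_p\le Cs^{H-(1-H)/4}+Cs^{H_{el}-\alpha(1-H)/4}.\end{gathered}\tag{29}$$

For $t<s$, Lemma 1 gives the same statement with $t_0=0$, in which case the first term vanishes.

*Step 3: Iteration over scales.* Let $\phi$ be a statistically homogeneous periodic field, and let $\omega_\phi(r)=\sup_{|y|\le r}\|\delta_y\phi\|_p$. The triangle inequality gives $\omega_\phi(|\zeta|)\le(1+|\zeta|/s)\,\omega_\phi(s)$. The gradient of the Cauchy kernel has zero integral and is bounded by $Cs(s+|\zeta|)^{-d-2}$. The heat kernel only averages translations. Therefore

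$$\|\delta_yP_s\phi\|_p\le C|y|\,\omega_\phi(s)\int\frac{d\zeta}{(s+|\zeta|)^{d+1}}\le C\,\frac{|y|}s\,\omega_\phi(s).\tag{30}$$

Let $H'=\max\{H_{el},\,H-(1-H_+)/4\}$. With $s=Kr$, **Eqs.**(12), (29) and (30) give

$$\omega(r)\le\frac CK\,\omega(Kr)+C(Kr)^{H'}\qquad(r,K\ge1).\tag{31}$$

The quantity $\sup_{r\ge1}\omega(r)/r^{H'}$ is finite in a periodic box. Choosing $K$ with $CK^{H'-1}\le1/2$ bounds it by a constant, which proves $\mathrm P(H')$. After a number of repetitions that depends only on $\alpha$, we reach $\mathrm P(H_{el})$. This completes the proof of Theorem 1. ∎

*Step 4: Convergence to the linear solution.* The linear solution satisfies $h_{el}(\cdot,t)=P_sh_{el}(\cdot,t_0)+V$. We subtract this from **Eq.**(29) with $H=H_{el}$, where now $\|\mathcal E\|_p\le Cs^{H_{el}-\vartheta}$. The term $V$ cancels. Hence **Eq.**(31) holds for the increments of $h-h_{el}$, with $H'=H_{el}-\vartheta$. The same choice of $K$ bounds these increments by $Cr^{H_{el}-\vartheta}$. Restoring the length unit $\ell_\times$ and the height unit $\mu\ell_\times/\lambda$ proves Theorem 2. ∎

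### 3.5. Screened elasticity

In the units $\lambda=D=1$, the hypothesis of Theorem 3 is $m_\Pi\le1$. We set $\mu=0$ in **Eq.**(20). The arguments of **§3.1** to **§3.3** then apply once **Eq.**(21) is verified.

Only multiples of $w_1$ are needed as admissible functions, so we may take $H_-=2/3$. We also take $\theta\le\alpha/6$, which gives $2(H_--\theta)\ge z$. Then $\varphi(v)^2\le v^z$ for $v\le1$, and $\varphi(v)\le v^z$ for $v\ge1$. The second quantity in **Eq.**(21) is thus at most $sm_\Pi/b^z\le1$. For $u\le s$, splitting the jumps at $b$ gives

$$\mathbf E|Y_u|\le\sqrt{2d\nu s}+\Big(s\int_{|\zeta|\le b}|\zeta|^2\,\Pi(d\zeta)\Big)^{1/2}+2s\int_{|\zeta|>b}|\zeta|\,\Pi(d\zeta)\le Cb,$$

which implies the first property. Now **§3.3.3** applies with $\ell_\times=\infty$, proving Theorem 3. ∎

## 4. Results and discussions

### 4.1. Exponents and amplitude of the GB profile

For $d=1$, the table lists the Hurst exponents for the two spectra used in Ref. [2].

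| Regime | General $\epsilon$ | $\epsilon=4/3$ | $\epsilon=1.4$ |
|---|---|---|---|
| Unscreened, $\max(a,\ell_\nu)\ll r\ll\ell_\times$ | $(1+\epsilon)/3$ | $7/9$ | $0.8$ |
| Unscreened, $r\gg\max(a,\ell_\times)$ | $\epsilon/2$ | $2/3$ | $0.7$ |
| Screened, large $r$ | $(1+\epsilon)/3$ | $7/9$ | $0.8$ |

Tilt symmetry holds in all three regimes. It forces the Hurst and dynamic exponents to sum to two only where the nonlinearity sets the relaxation time.

Theorem 2 also fixes the amplitude. Suppose that $|q|^\epsilon S_\eta(q)\to D_0$ as $q\to0$. The modes of $h_{el}$ are Ornstein-Uhlenbeck processes with rates $\Omega_q=\mu|q|+\nu q^2$, so its height-difference correlation is

$$\frac1L\sum_{q\ne0}S_\eta(q)(1-\cos qr)\,\frac{1-e^{-2\Omega_qt}}{\Omega_q}.$$

Let $r\to\infty$, with $L/r\to\infty$ and $\mu t/r\to u\in(0,\infty]$. Dominated convergence and **Eq.**(7) give, for the full nonlinear equation,

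$$\frac{\mathcal C(r,t)}{r^\epsilon}\to\frac{D_0}{\pi\mu}\int_0^\infty\frac{(1-\cos k)(1-e^{-2uk})}{k^{1+\epsilon}}\,dk.\tag{32}$$

At saturation, the limit equals $D_0/[2\mu\,\Gamma(1+\epsilon)\sin(\pi\epsilon/2)]$. It does not depend on $\lambda$.

### 4.2. Slopes in the nonlinear window

For $\kappa$ of order one, Theorem 1 shows that the saturated slope at scale $r$ is, up to constant factors,

$$\frac{\sqrt{\mathcal C}}r\asymp\frac\mu\lambda\Big(\frac{\ell_\times}r\Big)^{1-H},\tag{33}$$

where $H$ is the exponent of the relevant regime. The exponent $7/9$ therefore occurs only at slopes of order $\mu/\lambda$ or greater.

Under pure shear loading, the microscopic expressions in §3.3.2 and §3.3.3 of Ref. [2] give

$$\frac\mu\lambda\cong\frac{G\,b_0}{4(1-\nu_P)\,\tau_{app}\,h_0}.\tag{34}$$

Here $G$ is the shear modulus, $\nu_P$ is Poisson's ratio, $\tau_{app}$ is the applied stress, and $b_0$ and $h_0$ are the Burgers vector and step height. The defect density and the drag coefficient cancel.

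For $b_0\approx h_0$, $\nu_P\approx0.3$ and a stress as high as $G/20$, the ratio is about $7$. We have not computed the constants in **Eq.**(33), so this is an order-of-magnitude estimate. It indicates that the nonlinear window lies outside the small-slope regime in which **Eq.**(1) was derived. The numerical protocol of Ref. [2] lowers $\mu$ during the run, which enlarges $\ell_\times$. Its plateau at $0.8$ is thus compatible with Theorem 1.

### 4.3. Interpretation of the MD plateau

The theorems suggest two ways to reconcile the model with $H\cong0.8$ at small slopes. Both are modeling hypotheses that remain to be tested.

*1) A steeper noise spectrum.* In the elastic regime, $H\cong0.8$ requires $\epsilon\cong1.6$. Ref. [2] takes the amplitude of an avalanche of length $R$ to grow as $R^{\zeta_a}$, with $\zeta_a=1/3$, when deriving the length exponent $\tau_R=1+(1+\zeta_a)/2$. It treats that amplitude as constant when summing the spectra. Using the same amplitude in both places gives

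$$S_\eta(q)\propto\int_0^\infty R^{2\zeta_a-\tau_R}\,\frac{J_1^2(qR)}{q^2}\,dR\propto|q|^{-3(1+\zeta_a)/2}.\tag{35}$$

For $0\le\zeta_a<1/3$, Theorem 1 then gives $H=3(1+\zeta_a)/4$. Avalanches of fixed height yield $H=3/4$. The value $\zeta_a=1/3$ gives the marginal case $\epsilon=2$, which our theorems do not cover.

*2) Screening.* Elastic interactions are expected to be screened above the topological transition of Chen, Srolovitz and Han [15]. If the avalanche spectrum persists there, Theorem 3 makes $7/9$ the asymptotic exponent.

The saturation time distinguishes the two cases. It grows as $r$ in the first and as $r^{11/9}$ in the second.

## 5. Conclusions

We have determined the roughness and dynamic exponents of the fKPZ equation with half-Laplacian elasticity, for $d<\epsilon<d+1$ and at every coupling. For the GB model of Ref. [2], $H=7/9$ is an intermediate-scale exponent. Beyond $\ell_\times=(\lambda^2D/\mu^3)^{3/2}$, the profile is asymptotically Gaussian, with $H=2/3$ and the amplitude given by **Eq.**(32). Screening removes this crossover.

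The proofs assume Gaussian noise that is white in time. Like Eq. (43) of Ref. [2], they omit lattice pinning and the fourth-order term, so they do not address the pinned regime. The convergence exponent $\vartheta$ is not claimed to be optimal.

## Appendix A. Regularity of the solution

The linear solution $h_{el}$ has finitely many modes. Hence $\Theta=\sup_{t\le T}\|h_{el}\|_{C^2}$ has Gaussian tails. The remainder $v=h-h_{el}$ solves, for each noise realization,

$$\partial_tv=\mathcal Lv+\tfrac12|\nabla v+\nabla h_{el}|^2,\qquad v(\cdot,0)=0.\tag{A1}$$

The estimate $\|\nabla P_s\phi\|_\infty\le C(\nu s)^{-1/2}\|\phi\|_\infty$ gives a unique local solution by contraction in $C^1$. Iterating the estimate shows that $v$ is smooth in $x$ and $C^1$ in $t$. Differentiating **Eq.**(A1) and applying the maximum principle gives

$$\|\nabla v(t)\|_\infty\le C\Theta\int_0^t\big(\|\nabla v(\tau)\|_\infty+\Theta\big)\,d\tau.$$

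By Gronwall's inequality the solution is global, and

$$\Xi\equiv\sup_{t\le T}\|\nabla h\|_\infty\le C\Theta e^{CT\Theta}\tag{A2}$$

has moments of all orders. Consequently $\omega(r)\le\|\Xi\|_p\min(r,\sqrt dL)$ and $\mathcal A(s)\le\|\Xi\|_p\min(s,T)$. Since $H_+<1$ and $b(s)\ge s^{1/z}$ with $z>1$, the quantities $N$ and $M$ in Lemma 4 are finite. Only their finiteness is used.

Now add a forcing $\sum_j\phi_j(t)e_j(x)$ with $\phi\in L^2[0,T]$, and call the new solution $h^\phi$. The difference $h^\phi-h$ solves a linear equation with this source and with drift $(\nabla h+\nabla h^\phi)/2$. The maximum principle bounds the difference by a deterministic multiple of $\|\phi\|_{L^2}$. The square-integrable variable $h(x,t)$ is therefore Lipschitz in Cameron-Martin directions, and so is Malliavin differentiable. Replacing $\phi$ by $\varepsilon\phi$ and letting $\varepsilon\to0$ identifies its derivative as $\mathbf Ee_j(X_{t-\tau})$, as used in **Eq.**(13).

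## Appendix B. Uniform bound on increments

We prove **Eq.**(19) by Kolmogorov's chaining argument. By rescaling, take $R=1$. Let $\varphi_0(v)=\max(v^{H_--\theta},v^{H_++\theta})$, let $\hat e_i$ be the coordinate vectors, and define

$$Z_0^p=\sum_{n\in\mathbb Z}\ \sum_{x\in2^n\mathbb Z^d}\ \sum_{i=1}^d\frac{|\delta_{2^n\hat e_i}\phi(x)|^p}{(1+|x|)^{2d}\,\varphi_0(2^n)^p}.\tag{B1}$$

Admissibility gives $w(2^n)\le w(1)\,2^{-|n|\theta}\varphi_0(2^n)$. The sum of $(1+|x|)^{-2d}$ over the grid at level $n$ is at most $C2^{|n|d}$. Since $\theta p=2d$,

$$\langle Z_0^p\rangle\le Cw(1)^p\sum_n2^{-|n|d}\le Cw(1)^p.$$

Given $x$ and $\zeta\ne0$, choose $n$ with $2^{n-1}<|\zeta|\le2^n$. Approximate $x$ and $x+\zeta$ by grid points at the levels $n,n-1,\dots$. By continuity, $\delta_\zeta\phi(x)$ telescopes into increments along grid edges. There are at most $C$ edges at each level $n'\le n$, all within distance $C|\zeta|$ of $x$. Bounding each one through **Eq.**(B1) gives

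$$|\delta_\zeta\phi(x)|\le CZ_0(1+|x|+|\zeta|)^\theta\sum_{n'\le n}\varphi_0(2^{n'})\le CZ_0(1+|x|)^\theta\varphi(|\zeta|).$$

This is **Eq.**(19) with $Z=CZ_0$. ∎
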